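\documentclass[a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FM}{\mathsf{FM}}
\newcommand{\SFM}{\mathsf{SFM}}
\newcommand{\Gra}{\mathsf{Gra}}
\newcommand{\Graphs}{\mathsf{Graphs}}
\newcommand{\SGraphs}{\mathsf{SGraphs}}
\newcommand{\PA}{\mathit{PA}}
\newcommand{\PL}{\mathit{PL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Equivariant models for the $n$-Swiss Cheese operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

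\begin{abstract}
We construct real and rational Hopf cooperad models for the $n$-Swiss Cheese operads with their $O(n-1)$-action, for all $n\geq 3$. The models are spanned by graphs, and we determine all coefficients in their differentials. The action enters only through the Euler class for odd $n$, and only through the top Pontryagin class for even $n$.
\end{abstract}
\maketitle

\section{Introduction}

Voronov's Swiss Cheese operad \cite{Vo} is formed by configurations of disks and half-disks in an $n$-dimensional half-disk. The group $O(n-1)$ acts on it by fixing the axis of the half-disk. This action is needed as soon as one works on a manifold whose boundary is not parallelized. The operad then varies over the boundary, in a bundle associated with the tangent bundle.

The aim of this note is to find the rational homotopy type of the operad together with this action. We use the version $\SFM_n=(\FM_n,\FM_n^1)$, made of compactified configuration spaces of points in $\R^n$ and in a half-space. Our starting point is the following extension of the work of Kontsevich \cite{K2} and Lambrechts--Voli\'c \cite{LV} on the little disks.

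\begin{thm}[Willwacher \cite{W}]\label{thm:W}
There is a two-colored real dg Hopf cooperad of graphs, arity-wise free as a graded commutative algebra, with a quasi-isomorphism to the PA forms $\Omega_\PA(\SFM_n)$ that respects products and operadic compositions.
\end{thm}

The differential of this model involves a \emph{weight} $c(\Gamma)$ for every graph $\Gamma$. The weight is a configuration space integral, which is left unevaluated in \cite{W}. Some such correction to the cohomology is necessary, since the operad is not formal \cite{Li}. Idrissi \cite{Id} found a rational model for $n=2$. Campos, Idrissi, Lambrechts and Willwacher \cite{CILW} constructed a real model in families over the boundary of a manifold, again with a differential defined by integrals. For the little disks alone, Khoroshkin and Willwacher \cite{KW} determined the equivariant real homotopy type.

To state our results, let $G=\SO(n-1)$ and $R=H(BG)$. Let $e\in R$ be the Euler class if $n$ is odd, and let $p\in R$ be the top Pontryagin class if $n$ is even. Graphs for the half-space have type I vertices, which stand for interior points, and type II vertices, which stand for boundary points. For such a graph let $W_\Gamma\in\R$ be Kontsevich's integral \cite{K1} of the product of the forms
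\[
\frac1{2\pi}\,d\arg\frac{z_i-z_j}{\bar z_i-z_j},\qquad (i,j)\text{ an edge},
\]
over configurations in the upper half-\emph{plane}, with the boundary points in all orders. The loop order of a connected graph is its first Betti number.

\begin{thm}\label{thm:real}
Let $n\geq3$. There is a two-colored dg Hopf cooperad of graphs $\SGraphs_n$ over $R$, arity-wise free as a graded commutative $R$-algebra, and a quasi-isomorphism to the equivariant forms
\[
I\colon\SGraphs_n\to\Omega_G(\SFM_n)
\]
that respects products, operadic compositions and the action of $O(n-1)/G$. The weights in its differential vanish on disconnected graphs. On a connected graph $\Gamma$ of loop order $l$ they are as follows, up to orientation signs, and they are zero in all cases not listed.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
 & \text{half-space} & \R^n\\ \hline
n\text{ odd} & e^{l}\ \text{ if $\Gamma$ has exactly one type I vertex} & (e/2)^{l}\ \text{ if $\Gamma$ has two vertices and $l$ is even}\\
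n\text{ even} & p^{l/2}\,W_\Gamma\ \text{ if $l$ is even} & 1\ \text{ if $\Gamma$ is a single edge}
\end{array}
\]
\end{thm}

So in every even dimension the action is described by the coefficients of Kontsevich's formality morphism, and in odd dimensions no integrals remain. Killing the characteristic classes recovers Theorem \ref{thm:W} for $n\geq3$, with a differential that has integer coefficients. The only half-space weights that survive are then those of the corollas. This is in keeping with the triviality of the higher formality theorem, observed by Calaque and Willwacher \cite{CW}.

The real numbers can be avoided as well.

\begin{thm}\label{thm:rat}
For every $n\geq 3$ there is a version $\SGraphs_n^\Q$ of the above cooperad, defined over $H(BG;\Q)$, which is a rational model of the Borel construction of $\SFM_n$, compatibly with the action of $O(n-1)/G$. For odd $n$ its weights are those of Theorem \ref{thm:real}. For even $n$, a connected graph of either color with $N$ edges and loop order $l$ has weight $p^{l/2}c^\infty(\Gamma)$. Here $4^NN!\,c^\infty(\Gamma)$ is an integer, the signed count of straight-line drawings defined in section \ref{sec:limit}, and it is zero for odd $l$.
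\end{thm}

The idea of lowering the dimension by two through equivariant localization is due to \cite{KW}. There it holds up to gauge equivalence and after inverting an Euler class. We choose the propagator, by Mathai--Quillen forms \cite{MQ} and the method of images, so that the reduction holds exactly and on the half-space.

Section \ref{sec:notation} fixes notation, and section \ref{sec:graphs} constructs $\SGraphs_n$ and $I$. The weights are computed in section \ref{sec:weights} and the cohomology in section \ref{sec:cohom}, which proves Theorem \ref{thm:real}. Theorem \ref{thm:rat} is proved in section \ref{sec:rat}. In section \ref{sec:appl} we apply it to decide when a bundle of Swiss Cheese operads is rationally trivial.

\section{Notation}\label{sec:notation}

Throughout $n\geq3$, $m=n-1$, $k=\lfloor m/2\rfloor$ and $V=\R^m$. Points of $\R^n=\R\times V$ are written $x=(t,v)$, and $\bar x=(-t,v)$. Differentials have degree $+1$, and dg commutative algebras (dgcas) are $\mathbb Z$-graded. Coefficients are real until section \ref{sec:rat}. Let $u_1,\dots,u_k$ be the Chern roots for $G$, and let $u=u_1\cdots u_k$. For odd $n$ we have $e=u$. For even $n$ we have $p=u^2$, and we set $e=0$.

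\subsection{Compactified configuration space operads}\label{sec:FM}
The space $\FM_n(r)$ compactifies the configurations of $r$ points in $\R^n$, modulo translation and scaling. The space $\FM_n^1(r,s)$ does the same for $r$ points with $t>0$ (type I) and $s$ points with $t=0$ (type II), with translations taken in $V$. Their dimensions are $nr-n-1$ and $nr+ms-m-1$. The exceptions are the \emph{unit arities} $\FM_n(1)$ and $\FM^1_n(0,1)$, which are points. The directions of $x_i-x_j$ and, for $i$ of type I, of $\bar x_i-x_j$ extend to semi-algebraic maps on the compactifications.

Operadic compositions are indexed by \emph{collapses}. A bulk collapse shrinks a set $S$ of type I points to one type I point. A boundary collapse shrinks any set $S$ to one type II point. The collapses for which neither factor has unit arity index the faces of codimension one.

Declare some points external, forming a non-unit arity, and the others internal. Forgetting the internal points is an oriented semi-algebraic bundle with compact fibers. Its fiberwise boundary consists of the faces of the following two kinds.
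\begin{itemize}
\item[(A)] The set $S$ contains at most one external point, which must be of type II if the collapse is a boundary collapse.
\item[(B)] The set $S$ contains all external points. The collapse is a bulk collapse for $\FM_n$ and a boundary collapse for $\FM_n^1$.
\end{itemize}
We take these geometric facts from \cite[\S5]{LV} and \cite{W,CILW}.

Minimal forms are sums of terms $f_0\,df_1\cdots df_j$ with semi-algebraic $f_i$. Their integrals along such bundles are PA forms. The fiber integral is natural, additive and multiplicative, and it satisfies Stokes' formula. It vanishes on forms pulled back from a bundle with fibers of smaller dimension \cite[\S8]{HLTV}. On compact semi-algebraic sets, $\Omega_\PA$ is naturally quasi-isomorphic to Sullivan's forms $\Omega_\PL$ with real coefficients \cite[Theorem 6.1]{HLTV}.

\subsection{Equivariant forms}\label{sec:equiv}
Let $B_N$ be the Grassmannian of oriented $m$-planes in $\R^N$, for $N>m$. For a compact semi-algebraic $G$-space $X$, let $X_N\to B_N$ be the associated bundle. We put
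\[
\Omega_G(X)=\holim_N\Omega_\PA(X_N),
\]
using a functorial dgca model of the homotopy limit that receives a map from the ordinary limit. This computes $H_G(X)$. The bundles of section \ref{sec:FM} induce bundles over each $X_N$ with the same properties.

By the Chern--Weil construction for the canonical connections, an equivariant form in the Cartan model gives compatible forms on all $X_N$. This commutes with products, differentials and integration. In particular it makes $\Omega_G(X)$ an $R$-algebra. We do our computations in the Cartan model.

As in \cite{KW}, we treat homotopy cooperads as diagrams. Let $\cI$ be the product of the algebraic theory of two-colored operads with the group $O(m)/G$. Its objects are formal finite products of arities, including the empty product. Its morphisms are generated by operadic compositions and units, relabelings, projections, diagonals and the reflection. It is a countable category. Forms on the Borel constructions of products of components of $\SFM_n$ are a contravariant functor from $\cI$ to dgcas. So is any dg Hopf cooperad over $R$ with a reflection, by sending products to tensor products over $R$. The map in Theorem \ref{thm:real} is a map of such diagrams. In Theorem \ref{thm:rat}, \emph{model} means that the diagram is connected by a zigzag of quasi-isomorphisms to the diagram $X\mapsto\holim_N\Omega_\PL(X_N;\Q)$.

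\section{Graphical cooperads}\label{sec:graphs}

\subsection{Propagators}
Consider the forms
\[
\tau_0(x)=\pi^{-1/2}\exp(-x^2)\,dx\quad\text{on }\R,\qquad
\tau_a(z)=\exp(-|z|^2)\Big(u_a+\frac{\mathrm i}{2\pi}\,dz\,d\bar z\Big)\quad\text{on }\mathbb C\quad(1\le a\le k).
\]
The Mathai--Quillen form $\tau_V$ is an equivariantly closed form on $V$ with integral $1$, equal to $\exp(-|v|^2)$ times a polynomial form \cite{MQ}. On a Cartan subalgebra it restricts to $\tau_1\cdots\tau_k$ if $V=\mathbb C^k$, and to $\tau_0\tau_1\cdots\tau_k$ if $V=\R\times\mathbb C^k$. For $\lambda>0$ define, by fiber integration over $\sigma$,
\begin{equation}\label{equ:psi}
\psi_\lambda(t,v)=\int_{\sigma\in(0,\infty)}\tau_0(\sigma\lambda t)\,\tau_V(\sigma v).
\end{equation}
This form has degree $m$ and descends to the sphere of directions. It is equivariantly closed, because the pullback of $\tau_0$ to $\sigma=0$ vanishes. The form $\psi_1$ is polynomial on the unit sphere, and $\psi_\lambda$ is its pullback under a linear stretch. The associated forms on $(S^{m})_N$ are therefore Nash forms on a compact Nash manifold, and hence minimal.

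Fix a finite non-empty set $\Lambda$ of positive numbers, and let $\psi$ be the average of the $\psi_\lambda$ over $\lambda\in\Lambda$. Theorem \ref{thm:real} uses $\Lambda=\{1\}$. Other choices are needed in section \ref{sec:rat}. From \eqref{equ:psi} we read off
\begin{equation}\label{equ:psiprop}
\int_{S^{m}}\psi=1,\qquad\psi(-x)=(-1)^n\psi(x),\qquad\psi|_{(\pm1,0)}=\pm e/2 .
\end{equation}
The propagators on $\FM_n$ and on $\FM_n^1$ are, respectively,
\begin{equation}\label{equ:prop}
\omega_{ij}=\psi(x_i-x_j),\qquad
\theta_{ij}=\psi(x_i-x_j)-\psi(\bar x_i-x_j)\quad(i\text{ of type I}).
\end{equation}
The second one replaces the hyperbolic propagator of \cite{W}.

\subsection{Graphs and weights}
Let $\Gra_n(r)$ be the free graded commutative $R$-algebra on symbols $\omega_{ij}=(-1)^n\omega_{ji}$ of degree $m$, for $i\neq j$. Let $\Gra^1_n(r,s)$ be free on symbols $\theta_{ij}$ of degree $m$, for $i$ of type I and $j\neq i$. Monomials are graphs without tadpoles, undirected in the first color and directed in the second.

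A collapse of $S$ defines an algebra map $\Gamma\mapsto\Gamma/S\otimes\Gamma_S$, where we suppress a sum in the notation. Edges inside $S$ go to the second factor and the other edges to the first, with two modifications:
\begin{itemize}
\item in a bulk collapse, an edge $\theta_{ij}$ inside $S$ becomes $\omega_{ij}+e/2$;
\item in a boundary collapse, an edge leaving $S$ becomes zero.
\end{itemize}
These maps define a two-colored Hopf cooperad. By \eqref{equ:psiprop} they describe exactly the restrictions of the forms \eqref{equ:prop} to the faces.

Let $\omega_\Gamma$ be the product of the propagators of the edges of $\Gamma$. In a non-unit arity, the weight $c(\Gamma)\in R$ is the equivariant integral of $\omega_\Gamma$ over the configuration space of all vertices.

\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item We have $\sum_S\pm c(\Gamma/S)\,c(\Gamma_S)=0$, where the sum runs over all faces.
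\item The weight of a disconnected graph is zero.
\item The weight is zero if $\Gamma$ is the union of two subgraphs, each with at least two vertices, that meet in one vertex. In the second color this vertex is assumed to be of type II.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (1) is Stokes' formula. In (2) and (3), the form $\omega_\Gamma$ is pulled back from the product of the configuration spaces of the two parts. The dimension of this product is smaller, by at least $m-1>0$ in case (2) and by $1$ in case (3).
\end{proof}

\subsection{The cooperad $\SGraphs_n$}
We now allow unlabeled internal vertices, of degree $-n$ for type I and $-m$ for type II. Formally, we tensor with one such degree shift per internal vertex and take coinvariants under relabeling. The product glues graphs along their external vertices. The cocomposition sums over all ways of adding internal vertices to the collapsed set. The differential is
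\begin{equation}\label{equ:d}
d\Gamma=\sum_{S\text{ of kind (A)}}\pm\,c(\Gamma_S)\,\Gamma/S+\sum_{S\text{ of kind (B)}}\pm\,c(\Gamma/S)\,\Gamma_S .
\end{equation}
Here the graph whose weight is taken must have non-unit arity, and the signs come from the boundary orientation. In the first sum the new vertex is external if and only if $S$ contains an external vertex.

This is the operadic twisting construction of \cite[\S3]{W}, see also \cite{DW,W2}, with coefficient ring $R$. That construction takes any weights satisfying Lemma \ref{lem:weights}(1), which is its Maurer--Cartan equation, and produces a dg cooperad.

Call a graph externally disconnected if it has a component without external vertices. Let $\SGraphs_n=(\Graphs_n,\Graphs_n^1)$ be the quotient by these graphs. In a non-unit arity, let $I(\Gamma)$ be the integral of $\omega_\Gamma$ over the positions of the internal vertices. In the unit arities let $I$ be the counit. Finally, put
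\[
w(\Gamma)=\#\text{edges}-\#\text{internal vertices},
\]
and let the reflection act on graphs by $(-1)^{w}$ and on $R$ in the usual way.

\begin{prop}\label{prop:structure}
The collection $\SGraphs_n$ is a dg Hopf cooperad over $R$, arity-wise free as a graded commutative $R$-algebra. The map $I$ is a map of diagrams on $\cI$.
\end{prop}
\begin{proof}
Consider a term of $d(\Gamma_1\Gamma_2)$ in which the weighted graph contains internal vertices of both factors. It vanishes by Lemma \ref{lem:weights}(2) and (3). The other terms give the Leibniz rule.

The externally disconnected graphs clearly span an ideal. Let $K$ be a component without external vertices. If $K$ meets $S$, then $\Gamma_S$ is externally disconnected, and otherwise $\Gamma/S$ is. So the ideal is a coideal. It is closed under $d$ by Lemma \ref{lem:weights}(2). Indeed, in a non-zero term of kind (A) the set $S$ lies in $K$ or misses it, and in a non-zero term of kind (B) the set $S$ meets $K$. The quotient is freely generated by the graphs that are not products.

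The properties of $I$ follow as in \cite[\S9]{LV} and \cite{W}. For an externally disconnected graph, the integrand is pulled back from the product of the configuration spaces of $K$ and of the other vertices. This lowers the fiber dimension, so $I$ vanishes. Stokes' formula and the list of faces (A), (B) give $dI=Id$. The configuration space for $\Gamma_1\Gamma_2$ maps with fiberwise degree one to the fiber product of those for $\Gamma_1$ and $\Gamma_2$, so $I$ is multiplicative. Over a face of the base, the bundle is a union of products of bundles of the same kind, one for each distribution of the internal vertices between the two factors. On each product the integrand is given by the cocomposition, so $I$ respects cocompositions.

A reflection of $V$ changes the sign of each propagator, and it reverses the orientation once for each internal vertex. For the same reason it multiplies the weight of a connected graph of loop order $l$ by $(-1)^l$. Hence it commutes with $I$ and with $d$.
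\end{proof}

\section{The weights}\label{sec:weights}

We need one Gaussian integral. For $u_a=0$ it is the vanishing theorem of Wang--Williams \cite{WW} and Balduf--Gaiotto \cite{BG}. The trace identity in the proof is familiar from Brown's canonical forms \cite{Br}.

\begin{lemma}\label{lem:gauss}
Let $\Gamma$ be a connected graph of loop order $l$, with edge set $E$. Give each vertex a position $z_i\in\mathbb C$, with one vertex fixed at $0$. Then, as differential forms in the variables $\sigma\in\R_{>0}^E$,
\[
\int_{z}\ \prod_{\epsilon=(i,j)\in E}\tau_a\big(\sigma_\epsilon(z_i-z_j)\big)=u_a^{\,l}.
\]
\end{lemma}
\begin{proof}
Let $q=|E|-l$ be the number of free vertices, and let $D$ be the $|E|\times q$ incidence matrix. The matrix $L=D^T\operatorname{diag}(\sigma_\epsilon^2)D$ is positive definite. Both sides are polynomial in $u_a$, so we may treat $u_a$ as a non-zero number and put $\kappa=\mathrm i/(2\pi u_a)$. The integrand is then $u_a^{|E|}\exp(-z^TL\bar z+\kappa\beta)$, where
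\[
\beta=dz^TL\,d\bar z+\tfrac12\,dz^TdL\,\bar z+\tfrac12\,z^TdL\,d\bar z .
\]
Put $\Theta=L^{-1}dL$ and $\zeta=dz+\frac12\Theta z$. Completing the square gives $\beta=\zeta^TL\bar\zeta-\frac14z^TL\Theta^2\bar z$. The part of $\exp(\kappa\zeta^TL\bar\zeta)$ of top degree in $dz,d\bar z$ is $\kappa^q\det L\prod_i dz_i\,d\bar z_i$. The Gaussian integral therefore equals
\[
u_a^{|E|-q}\,\frac{\det L}{\det(L+\frac\kappa4L\Theta^2)}=\frac{u_a^{\,l}}{\det(1+\frac\kappa4\Theta^2)} .
\]
The entries of $\Theta$ are $1$-forms, so cyclicity of the trace gives $\tr\Theta^{2j}=-\tr\Theta^{2j}=0$ for $j\geq1$. Hence the last determinant is $1$.
\end{proof}

Formulas \eqref{equ:psi} and \eqref{equ:prop} also make sense for $V=\R$. Write $c^{(2)}_\Lambda(\Gamma)\in\R$ for the resulting integral over configurations in the plane or half-plane, with the type II points in all orders.

\begin{prop}\label{prop:weights}
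Let $\Gamma$ be connected, of loop order $l$.
\begin{enumerate}
\item For odd $n$, the weight $c(\Gamma)$ is given by the table in Theorem \ref{thm:real}.
\item For even $n$, we have $c(\Gamma)=\pm u^l\,c_\Lambda^{(2)}(\Gamma)$, and this is zero for odd $l$. If $\Lambda=\{1\}$, we obtain the table in Theorem \ref{thm:real}.
\item For all $n$ and $\Lambda$, the only trees of non-zero weight are the single edge in the first color and the corollas in the second. A corolla is one type I vertex joined to $s\geq0$ type II vertices. These trees have weight $\pm1$.
\end{enumerate}
\end{prop}
\begin{proof}
The one graph without edges, a single type I vertex, has weight $1$. So assume $E\neq\emptyset$. Expand each propagator into forms $\psi_\lambda$. Then $c(\Gamma)$ becomes a linear combination of integrals of products $\prod_\epsilon\psi_1(\ell_\epsilon,v_i-v_j)$, with $\ell_\epsilon=\lambda_\epsilon(\pm t_i-t_j)$. Insert \eqref{equ:psi}, and use the scaling symmetry to put $\sigma$ on the open simplex $\Delta=\{\sum\sigma_\epsilon=1\}$. Up to sign, each integral becomes
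\begin{equation}\label{equ:J}
\int_{\Delta\times T\times V^q}\ \prod_{\epsilon=(i,j)}\tau_0(\sigma_\epsilon\ell_\epsilon)\,\tau_V\big(\sigma_\epsilon(v_i-v_j)\big).
\end{equation}
Here $q+1$ is the number of vertices, and $T$ is the space of heights. That is, $T=\R^r/\R$ in the first color and $T=\R_{>0}^r$ in the second. The result is an invariant polynomial on the Lie algebra of $G$, so we may compute it on a Cartan subalgebra.

We check that Fubini's theorem applies. Let $y$ be the semi-algebraic map whose components are the real coordinates of the arguments of all the $\tau$'s. The top degree part of the integrand is a finite linear combination of forms $\exp(-|y|^2)\,dy_{i_1}\cdots dy_{i_M}$, where $M$ is the dimension of the domain. Each is dominated by the pullback of a Gaussian density under a semi-algebraic map to $\R^M$. The regular values of such a map have a bounded number of preimages. So \eqref{equ:J} converges absolutely.

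Now integrate out the $k$ complex factors of $V$. By Lemma \ref{lem:gauss} this gives the factor $u^l$. What is left is \eqref{equ:J} with $V$ replaced by $0$ if $n$ is odd, and by $\R$ if $n$ is even.

Let $n$ be odd. The remaining form has degree $|E|$ on a space of dimension $|E|-1+\dim T$, so it contributes only if $\dim T=1$. In that case the integration over $\sigma$ replaces each $\psi$ by $\frac12\operatorname{sgn}\ell_\epsilon$. In the second color there is one type I vertex, each edge contributes $\frac12+\frac12=1$, and the weight is $e^l$. In the first color there are two vertices and $l+1$ edges. The weight is $e^l\big((\frac12)^{l+1}-(-\frac12)^{l+1}\big)$. This proves (1).

Let $n$ be even. Integrating over $\sigma$ again gives $c^{(2)}_\Lambda(\Gamma)$, and the reflection $v\mapsto-v$ shows that this vanishes for odd $l$. In the plane, $\psi_1$ is the normalized angle form. So for $\Lambda=\{1\}$ we get $\pm W_\Gamma$ in the second color. In the first color we may regard $(t,v)$ as one more complex coordinate, and apply Lemma \ref{lem:gauss} with equivariant parameter $0$. This leaves the integral of the constant $0^l$ over $\Delta$, which vanishes unless $\Gamma$ is a single edge. This proves (2).

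For a tree the incidence matrix is invertible. So the real factor of $V$, if there is one, integrates to $\pm1$, and the computation ends as for odd $n$. This proves (3).
\end{proof}

\section{The cohomology of $\SGraphs_n$}\label{sec:cohom}

In an externally connected graph we have $w\geq0$. A term of \eqref{equ:d} that contracts or removes a graph of loop order $l$ lowers $w$ by $l$, and its coefficient is a multiple of $u^l$. Write $d=d_0+d'$, where $d_0$ preserves $w$ and $d'$ lowers it. By Proposition \ref{prop:weights}(3), $d_0$ has integer coefficients and does not depend on $\Lambda$. Let $\sC(r)$ and $\sC(r,s)$ be the complexes spanned by graphs over $\Q$ or $\R$, with differential $d_0$. We compute their cohomology first.

The corolla with $s=0$ contributes a term to $d_0$ that turns an internal type I vertex without outgoing edges into a type II vertex. This term preserves the number of internal vertices. Every other term lowers that number.

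Let $\sA(r,s)\subset\sC(r,s)$ be spanned by the graphs in which every internal vertex has an outgoing edge. In particular, all internal vertices of such graphs are of type I. On $\sA(r,s)$ and on $\sC(r)$ the differential has the following description.
\begin{itemize}
\item It contracts an edge that has an internal endpoint and is the only edge between its endpoints. The result is zero if it has an edge leaving a type II vertex.
\item It does not contract the edge at a univalent internal vertex. That contraction is canceled by the only term of kind (B), which deletes this vertex.
\item If a path passes through a bivalent internal vertex, coherently oriented in the directed case, then the two edges at this vertex are contracted with opposite signs.
\end{itemize}
These are the usual signs of graph complexes, cf.\ \cite[Appendix K]{W3}. They also hold next to a type II vertex. Indeed, as a function of $x_i$, the form $\theta_{ij}$ has flux $1$ through a small sphere around a type I point $x_j$, through a small half-sphere around a type II point $x_j$, and through a large half-sphere.

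When an edge $i\to j$ is contracted, no outgoing edge of $j$ ends at $i$. So the merged vertex inherits the outgoing edges of $j$. It follows that $\sA(r,s)$ is a subcomplex. The same holds for the span $\sY(s)\subset\sA(1,s)$ of the graphs in which the external type I vertex has an outgoing edge.

\begin{lemma}\label{lem:A}
The inclusion $\sA(r,s)\subset\sC(r,s)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Filter the quotient by the number of internal vertices. On the associated graded complex, each internal vertex without outgoing edges contributes an acyclic tensor factor, spanned by its two possible types. There is at least one such vertex. Taking coinvariants is exact, so the quotient is acyclic.
\end{proof}

The next argument adapts the induction on external vertices of \cite{LV} and the treatment of bivalent strings in \cite{W3}. Write $h$ for the total dimension of the cohomology. By convention, $\sC(0)$ and $\sA(0,0)$ are the ground field.

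\begin{lemma}\label{lem:tails}
For $r\geq1$ and $s\geq0$ we have
\[
h(\sC(r))\leq r\,h(\sC(r-1)),\qquad h(\sA(r,s))\leq r\,h(\sA(r-1,s)),\qquad h(\sY(s))\leq s\,h(\sA(0,s)).
\]
\end{lemma}
\begin{proof}
Fix an external type I vertex $x$. Let $F\Gamma$ be obtained by making $x$ internal and joining it by an edge to a new external vertex $x$. The new edge is undirected in the first case. It points towards $x$ in the second case and away from $x$ in the third. In each case $F$ maps the set of graphs injectively to itself. Its image consists of the graphs in which $x$ is univalent and is joined to an internal vertex by an edge of this direction. Every graph is uniquely of the form $F^j\Gamma_0$, with $\Gamma_0$ not in the image of $F$. We call the path created by $F^j$ the tail.

Call $\Gamma_0$ exceptional if $x$ is isolated, or if $x$ is univalent and is joined to an external vertex by an edge of the direction used by $F$. This can happen in $r$, $r$ and $s$ ways, respectively. The rest of $\Gamma_0$ is then an arbitrary graph of $\sC(r-1)$, $\sA(r-1,s)$ or $\sA(0,s)$.

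The graphs $F^j\Gamma_0$ with exceptional $\Gamma_0$ span a subcomplex $Z$. For $j\geq1$, the string starting at $x$ has $j+1$ contractible edges if it ends at an external vertex, and $j-1$ if it ends freely. Since the signs alternate, these contractions send $F^j\Gamma_0$ to $\pm F^{j-1}\Gamma_0$ for even $j$, and to zero for odd $j$. So $Z$ is a sum of $r$, $r$ or $s$ copies of the smaller complex, each tensored with a complex whose cohomology is one-dimensional.

It remains to show that the quotient by $Z$ is acyclic. Filter it by the number of internal vertices of $\Gamma_0$. Contracting an edge of $\Gamma_0$ in $F^j\Gamma_0$ either lowers this number, or merges the far end of the tail with an external vertex. In the latter case the result lies in $Z$. On the associated graded complex, only the $j$ edges of the tail are contracted. This sends $F^j\Gamma_0$ to $\pm F^{j-1}\Gamma_0$ for odd $j$, and to zero for even $j$. That complex is acyclic.
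\end{proof}

For external type II vertices $a,b$, let $z_{ab}$ be the graph with one internal type I vertex and edges from it to $a$ and $b$. It has degree $m-1$. By \eqref{equ:d} and Proposition \ref{prop:weights},
\begin{equation}\label{equ:dz}
d\omega_{ij}=0,\qquad d\theta_{ij}=0,\qquad dz_{ab}=\pm e
\end{equation}
for external $i,j$, with a sign that does not depend on $a,b$.

A \emph{standard monomial} is a product of elements $\omega_{ij}$ in the first color, and of elements $\theta_{ij}$ (with $i,j$ of type I) and $z_{ab}$ in the second. We require $i<j$ and $a<b$, and that each $j$ and each $b$ occurs at most once as a second index. There are $r!$, respectively $r!\,s!$, standard monomials. Let $P$ be their span.

\begin{prop}\label{prop:P}
In each arity, $P\to\sC$ is a quasi-isomorphism. Non-equivariant integration identifies $P$ with the cohomology of the corresponding component of $\SFM_n$.
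\end{prop}
\begin{proof}
The interior of $\FM_n^1(r,s)$ is homotopy equivalent to the product of the configuration spaces of $r$ points in $\R^n$ and $s$ points in $\R^m$. The forms $\omega_{12}$, $\theta_{12}$ and $I(z_{12})$ represent integral generators of the top cohomology of
\[
\FM_n(2)=S^m,\qquad\FM_n^1(2,0)\simeq S^m,\qquad\FM_n^1(0,2)=S^{m-1}.
\]
For the first two this follows from \eqref{equ:psiprop}. For the last, the integral is the weight of the corolla with two legs. By the theorem of Arnold and Cohen, the standard monomials therefore map to a basis of the cohomology. It thus suffices to show that $h(\sC(r))\leq r!$ and $h(\sA(r,s))\leq r!\,s!$.

Changing the type of the external type I vertex gives an exact sequence of complexes
\[
0\to\sY(s)\to\sA(1,s)\to\sA(0,s+1)\to0 .
\]
By Lemma \ref{lem:tails}, it yields $h(\sA(0,s+1))\leq(1+s)\,h(\sA(0,s))$. The required bounds follow by induction from this and the first two inequalities of that lemma.
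\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
By Propositions \ref{prop:structure} and \ref{prop:weights}, it remains to show that $I$ is a quasi-isomorphism. We do so for any $\Lambda$. Let $X$ be a product of components of $\SFM_n$, and let $M$ and $P$ denote the corresponding tensor products of graph complexes and of spans of standard monomials.

By \eqref{equ:dz}, $R\otimes P$ is a subcomplex of $M$. The filtration by $w$ is exhaustive and bounded below. So Proposition \ref{prop:P} shows that $R\otimes P\to M$ is a quasi-isomorphism.

Since $BG$ is simply connected, the Eilenberg--Moore theorem identifies $\Omega_G(X)\otimes^{\mathbb L}_R\R$ with $\Omega_\PA(X)$. By Proposition \ref{prop:P}, the cone of $R\otimes P\to\Omega_G(X)$ becomes acyclic after applying $\otimes_R^{\mathbb L}\R$. The cohomology of the cone is bounded below, and a non-zero class of lowest degree would survive this operation. Hence the cone is acyclic.
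\end{proof}

\begin{rem}\label{rem:SOn}
The first color carries an action of the larger group $\SO(n)$, which matters if the interior disks are given full frames. The form $\psi_1$ is the restriction of the transgressed Mathai--Quillen form of $\R^n$, whose differential is the Euler class of $\SO(n)$ up to sign. Add this class as $d\omega_{ij}$ to the differential. The arguments above then apply to the first color over $H(B\SO(n))$, and give the same weights, with $e^2$ read as the top Pontryagin class for odd $n$. Up to valence conventions, this is the model of \cite{KW}. So the first color of Theorem \ref{thm:real} is the base change of that model, compatibly with integration. For even $n$ we do not prove a rational version of this additional compatibility. The propagators used below are invariant only under $G$.
\end{rem}

\section{Rational coefficients}\label{sec:rat}

For odd $n$ the weights are already rational, and they define $\SGraphs_n^\Q$. For even $n$ we obtain rational weights by letting the propagator degenerate. Counting configurations with prescribed edge directions is a known way to get rational numbers from configuration space integrals, see \cite{Po}. Rational formality morphisms, obtained by a different method, appear in \cite{Do}.

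\subsection{Rational weights for even $n$}\label{sec:limit}
Let $\Gamma$ be a connected graph with $N$ edges. We may assume that its configuration space in the plane or half-plane has dimension $N$, since otherwise $c^{(2)}_\Lambda(\Gamma)=0$. In the second color, choose for each edge one of the two terms of $\theta_{ij}$. The directions of the vectors $x_i-x_j$ or $\bar x_i-x_j$ then define a semi-algebraic map $f$ from the configuration space to $(S^1)^N$. Let $\deg f$ be the signed number of preimages of a regular value. It is a semi-algebraic function with finitely many values.

Describe a direction $(t,v)$ by its quadrant and its absolute slope $|v/t|$. Fix a quadrant for each edge and an ordering of the edges, and let $s_1,\dots,s_N$ be the absolute slopes in this order. For large $A$, the function $\deg f$ is constant on the region
\begin{equation}\label{equ:region}
s_1>A,\qquad s_{i+1}>s_i^A\quad(1\leq i<N).
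\end{equation}
Indeed, on this region each of the finitely many polynomials describing $\deg f$ has the sign of its lexicographically leading monomial. Average this constant over the $4^NN!$ choices of quadrants and orderings. In the second color, also sum over the choices of terms of the $\theta_{ij}$, with their signs. The result is $c^\infty(\Gamma)$. By construction, $4^NN!\,c^\infty(\Gamma)$ is an integer.

\begin{lemma}\label{lem:limit}
Let $\Lambda_j=\{2^{j},2^{j^2},\dots,2^{j^j}\}$. Then $c^{(2)}_{\Lambda_j}(\Gamma)\to c^\infty(\Gamma)$ as $j\to\infty$.
\end{lemma}
\begin{proof}
By \eqref{equ:psi}, the form $\psi_\lambda$ on $S^1$ is the distribution of the direction of $(\xi/\lambda,\eta)$, where $\xi,\eta$ are independent Gaussians. The quadrant is uniform and independent of the absolute slope $\lambda|\eta/\xi|$. So each integral in $c^{(2)}_{\Lambda_j}(\Gamma)$ is the expectation of $\deg f$, when the edges independently pick $\lambda\in\Lambda_j$, $\xi$ and $\eta$.

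With probability tending to $1$, the chosen $\lambda$'s are distinct and all ratios $|\eta/\xi|$ lie between $2^{-j/2}$ and $2^{j/2}$. An edge with $\lambda=2^{j^a}$ then has $\log_2$ of its slope between $j^a/2$ and $3j^a/2$. For large $j$ the ordered slopes therefore satisfy \eqref{equ:region}. All orderings are equally likely, and $\deg f$ is bounded.
\end{proof}

The identities of Lemma \ref{lem:weights} each involve finitely many weights, so they pass to the limit. Thus the weights $\pm p^{l/2}c^\infty(\Gamma)$, with the signs of Proposition \ref{prop:weights}, define a dg Hopf cooperad $\SGraphs_n^\Q$ over $H(BG;\Q)$. It has the same $d_0$ as before, and it satisfies \eqref{equ:dz}.

\subsection{Descent}
The following is a version of Sullivan's descent argument \cite{Su} that allows for a limit. See \cite{GNPR,CPRW} for related operadic versions.

Let $\mathcal O$ be the colored operad whose algebras are the diagrams of non-unital commutative algebras indexed by a given countable category. Let $\mathcal O_+$ be the augmented operad obtained by adjoining new identity operations, and let $\mathcal B$ be its bar construction. We use homotopy transfer and rectification in the following form, cf.\ \cite[Chapters 10, 11]{LoV}. A contraction of a dg $\mathcal O_+$-algebra $A$ onto its cohomology $H$ determines, by finite formulas, a square zero coderivation $Q_A$ of the cofree coalgebra $\mathcal B(H)$. Let $U$ be the group of coalgebra automorphisms of $\mathcal B(H)$ with linear part the identity. Two algebras with cohomology $H$ are joined by a zigzag of quasi-isomorphisms inducing the identity of $H$ if and only if their coderivations are conjugate under $U$.

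\begin{prop}\label{prop:descent}
Let $A$ and $B$ be diagrams of rational dgcas with the same cohomology $H$, non-negatively graded and of finite type at each object. Let $A_j$ be diagrams of real dgcas, each joined to $B\otimes\R$ by a zigzag of quasi-isomorphisms inducing the identity of $H\otimes\R$. Suppose that, for some contractions, $Q_{A_j}$ converges entrywise to $Q_A$. Then $A$ and $B$ are joined by a zigzag of quasi-isomorphisms inducing the identity of $H$.
\end{prop}
\begin{proof}
The cooperad $\mathcal B$ has a countable basis of labeled trees. Each tree yields only finitely many trees by passing to subtrees, contracting edges and permuting leaves. So $\mathcal B$ is an increasing union of finite dimensional dg subcooperads $\mathcal B_N$. Let $D_N\subset\mathcal B(H)$ be spanned by elements of $\mathcal B_N$ with inputs from $H$ of total degree at most $N$. This subcoalgebra is finite dimensional.

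A tree with $a\geq1$ vertices has degree $-a$. Hence neither $U$ nor the coderivations raise the total degree of the inputs, and they all preserve $D_N$. Thus $U$ is the inverse limit of its images $U_N$ in $\mathrm{GL}(D_N)$. These are algebraic groups over $\Q$. They are unipotent, since they act trivially on the associated graded for the number of vertices.

Orbits of a unipotent group in an affine variety are closed \cite{Ro}. All $Q_{A_j}|_{D_N}$ lie in the orbit of $Q_B|_{D_N}$, and hence so does $Q_A|_{D_N}$. So the $\Q$-variety
\[
X_N=\{g\in U_N: gQ_Ag^{-1}=Q_B\text{ on }D_N\}
\]
is non-empty. It is a torsor under the unipotent stabilizer of $Q_A|_{D_N}$. For $N'\geq N$, the image of $X_{N'}$ in $X_N$ is a torsor under the image of the corresponding stabilizer. These images are therefore closed, and they stabilize. The stable images form a tower of surjections, whose fibers over rational points are torsors under unipotent groups. Every such torsor over $\Q$ has a rational point. We obtain a compatible sequence of rational points, that is, an element of $U(\Q)$ conjugating $Q_A$ to $Q_B$.

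This gives a zigzag of $\mathcal O_+$-algebras. The old identity operations act on each of them by idempotents. Passing to their images gives a zigzag of diagrams of non-unital dgcas. To restore units, adjoin a unit to each dgca and invert all cocycles of degree $0$ that represent $1\in H$. This is functorial, and the result has cohomology $H$ because localization is exact. A dgca that was already unital maps to the result by a natural unital quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rat}]
Let $A$ be the diagram on $\cI$ given by $\SGraphs_n^\Q$, and let $B$ be the diagram $X\mapsto\holim_N\Omega_\PL(X_N;\Q)$. For odd $n$, let $A_j=A\otimes\R$. For even $n$, let $A_j$ be the real model for $\Lambda=\Lambda_j$. By sections \ref{sec:FM} and \ref{sec:cohom}, integration joins each $A_j$ to $B\otimes\R$. The cohomology of both $A$ and $A_j$ is computed by the subcomplex $R\otimes P$, with the appropriate coefficients. We must show that the resulting identification with $H_G(X;\R)$ is rational and independent of $j$.

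Let $n$ be even. Then $R\otimes P$ has zero differential, so it suffices to consider the classes of $\omega_{12}$, $\theta_{12}$ and $z_{12}$. Each lives on a homotopy sphere and restricts to an integral generator of its top cohomology. This determines the class up to an element of $H(BG)$. The first two classes have odd degree, and the third changes sign under the transposition. So there is no ambiguity, and all three are fixed rational classes.

Let $n$ be odd. The $z_{ab}$ have odd degree, and the differential is $\pm e\sum\partial/\partial z_{ab}$. So every cocycle of $R\otimes P$ is a polynomial over $R$ in the edges and in differences of two $z$'s, possibly from different factors of $X$. The classes of $\omega_{12}$ and $\theta_{12}$ are determined by their restrictions to the fiber and to the fixed point where $x_1$ lies above $x_2$. The latter restrictions are $e/2$ and $e$, so these classes are rational. A difference of two $z$'s has degree $m-1$. In this degree $H_G(X)\to H(X)$ is injective, because $H^{m-1}(BG)=0$ and the reduced cohomology of $X$ starts in degree at least $m-1$. Hence these classes are rational too.

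It remains to check convergence, which is trivial for odd $n$. For even $n$, the products and cocompositions do not involve the weights. Choose a rational contraction of $(\sC,d_0)$ onto $P$ that preserves $w$. The operator $d'$ lowers $w$ and vanishes on $P$. The perturbation lemma therefore gives contractions of $A$ and $A_j$ onto $R\otimes P$, with the same inclusion. Each of their matrix entries is a polynomial in finitely many weights, the same polynomial for $A$ and all $A_j$. The same is then true of the entries of $Q_A$ and $Q_{A_j}$. By Lemma \ref{lem:limit} we have $Q_{A_j}\to Q_A$, and Proposition \ref{prop:descent} applies.
\end{proof}

\section{An application: Bundles of Swiss Cheese operads}\label{sec:appl}

Let $\xi$ be an oriented vector bundle of rank $n-1$ over a connected finite complex $Y$. Let $\SFM_n^\xi\to Y$ be the associated bundle of operads. Write $\chi(\xi)\in H(Y;\Q)$ for the Euler class if $n$ is odd, and for the top Pontryagin class if $n$ is even. Call $\SFM_n^\xi$ \emph{rationally trivial} if its diagram of forms is quasi-isomorphic, under $\Omega_\PL(Y)$, to that of the trivial bundle.

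\begin{cor}\label{cor:bundles}
A rational model of $\SFM_n^\xi$ is given by the graphs of $\SGraphs_n^\Q$ with coefficients in $\Omega_\PL(Y)$, with $e$ or $p$ replaced by any cocycle representing $\chi(\xi)$. The bundle is rationally trivial if and only if $\chi(\xi)=0$.
\end{cor}
\begin{proof}
By the Eilenberg--Moore theorem, a model is obtained from $\SGraphs_n^\Q$ by base change along a map $R\to\Omega_\PL(Y)$ that represents the characteristic classes. Only $e$ or $p$ occurs in the structure maps. Two cohomologous cocycles are joined by a cocycle in $\Omega_\PL(Y)\otimes\Q[t,dt]$. The evaluations at $t=0,1$ give quasi-isomorphisms of the resulting models, by the filtration by $w$. This proves the first statement, and triviality when $\chi(\xi)=0$.

For the converse, consider arity $(0,2)$, which is the sphere bundle of $\xi$. If $n$ is odd, the Euler class pulls back to zero on it. For a trivial bundle the pullback is injective, so $\chi(\xi)=0$. If $n$ is even, the pullback is injective for any $\xi$. The Euler class of the vertical tangent bundle changes sign under the transposition, and its square is the pullback of $\chi(\xi)$. For a trivial bundle, every class that changes sign under the transposition has square zero. So again $\chi(\xi)=0$.
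\end{proof}

For example, let $\xi$ be the tangent bundle of a boundary component $Y$ of a compact oriented $n$-manifold. This gives the fiberwise Swiss Cheese operad of \cite{CILW} over $Y$. For even $n\geq4$ it is always rationally trivial, since $p$ has degree $2n-4>\dim Y$. For odd $n$ it is rationally trivial exactly when $Y$ has Euler characteristic zero.

\end{document}
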